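# Walls and final models for moduli spaces of unordered points in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the variation of GIT for $\mathrm{SL}_3$ acting on the Hilbert scheme of $n$ points in the plane and on its birational models. Up to absolute constants, the walls are the rational numbers $m$ between $\sqrt n$ and $n^2$ with denominator at most $\min\{mn,n^3/m\}$. Their number has order $n^5$. In the ample cone we list the walls exactly and find the largest one. We also determine, for every $n\ge5$, where the variation ends. This happens at the boundary of the effective cone, except for the sequence $n=8,23,41,197,244,\dots$ given by Fibonacci numbers.

## 1. Introduction

The moduli space of $n$ unordered points in the plane can be compactified by GIT quotients of the Hilbert scheme $\mathbb P^{2[n]}$ by $G=\mathrm{SL}_3(\mathbb C)$. The quotient depends on a divisor $D_m=mH-\Delta/2$, where $H$ is induced by a line and $\Delta$ is the locus of non-reduced schemes. Gallardo and Schmidt [GS] used Bridgeland stability to let $D_m$ leave the ample cone. They obtain the spaces
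$$\mathbf C(m,n)=X_m/\!\!/_{D_m}G,$$
where $X_m$ is the model of $\mathbb P^{2[n]}$ on which $D_m$ is ample.

We call $m$ a *wall* if $D_m$ is in the interior of the movable cone and either Bridgeland stability or GIT stability changes at $m$. The guiding problem of [GS] is to understand these walls. That paper constructs $O(n)$ of them, solves the case $n=5$, and describes the final model for $n=7$. Our main result describes the walls for arbitrary $n$. We assume $n\geq5$ throughout.

**Theorem 1.1.** *There are absolute constants $c,C>0$ with the following properties.*

1. *Every wall is a rational number $m\le Cn^2$ with denominator at most $Cn^2$. If $m\ge2\sqrt n$, the denominator is at most $C\min\{mn,n^3/m\}$.*
2. *Every rational number $m$ with $C\sqrt n\le m\le cn^2$ and denominator at most $c\min\{mn,n^3/m\}$ is a wall. More precisely, some subscheme is GIT-semistable at $m$ and GIT-unstable at all other nearby values.*
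3. *For $n\ge C$, the number of walls lies between $cn^5$ and $Cn^5$. This remains true if we count only the walls at which neither morphism $\mathbf C(m\pm\varepsilon,n)\to\mathbf C(m,n)$ is an isomorphism.*

### 1.1. Explicit description in the ample cone

The divisor $D_m$ is ample exactly when $m>n-1$. In this range we have an exact list. Outside it we only claim the description in Theorem 1.1.

A monomial subscheme $Z$ is given by three Young diagrams, of sizes $n_1,n_2,n_3$. Their boxes are monomials in $(y/x,z/x)$, $(x/y,z/y)$ and $(x/z,y/z)$. Put $u(Z)=(n_1,n_2,n_3)-\frac n3(1,1,1)$, and let $w(Z)\in\mathbb Z^3$ be the sum of the exponent vectors of all boxes.

**Theorem 1.2.** *A number $m>n-1$ is a wall if and only if one of the following holds.*

1. *There are a diagonal one-parameter subgroup $\lambda$ with distinct weights and monomial schemes $Z,Z'$ that have, at each coordinate point, the same number of boxes of each $\lambda$-weight, such that $\langle u(Z),\lambda\rangle\ne0$ and $-m\,u(Z)$ lies on the segment $[w(Z),w(Z')]$.*
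2. *There are a Hilbert function $(h_j)$ of a graded quotient of $\mathbb C[y,z]$ of length $k$, and a partition $d_0\ge d_1\ge\cdots$ of $l=n-k\neq2k$, such that*
$$m=\frac{3\sum_j j(h_j-d_j)}{2k-l}\qquad\text{and}\qquad\sum_{d_j>0}(2-d_j)(m-j-d_j+1)\le\sum_jh_j(j+1-h_j).$$

Let $W(k)$ be the least possible sum of the degrees of $k$ distinct monomials in two variables.

**Theorem 1.3.** *For $n\ge13$ the largest wall is*
$$\begin{cases}s(s-1)-W(s-1)&\text{if }n=3s,\\ 3s(s-1)-3W(s)&\text{if }n=3s+1,\\ \frac32s(s+1)&\text{if }n=3s+2.\end{cases}$$

The first case was open, and the third agrees with [GS, Theorem 1.2]. The second corrects the value $\frac34s(s+1)$ stated there. The proof in [GS] treats subschemes contained in a line, but one must also treat those that are only supported on it. Already for $n=10$, the scheme
$$(x^3,y)\cap(x^3,z)\cap(x,y+z)\cap(y,z)^2$$
gives a wall at $12$, while that formula predicts that the largest wall is $9$.

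### 1.2. The final model

Let $D_{m_{\rm eff}}$ span the edge of the effective cone of $\mathbb P^{2[n]}$ other than $\Delta$. It was computed by Huizenga [H2]. Let $m_{\rm inv}$ be the least $m$ for which $\mathbf C(m,n)$ is non-empty. Write $F_i$ and $L_i$ for the Fibonacci and Lucas numbers.

**Theorem 1.4.** *We have $m_{\rm inv}=m_{\rm eff}$ unless $n=\frac12(F_{2j}^2\pm L_{2j})$ for some $j\geq2$. In these cases, with $f=F_{2j}$,*
$$m_{\rm eff}=\frac nf+\frac{f-3}2,\qquad m_{\rm inv}=m_{\rm eff}+\frac2{f(S-2)},$$
*where $S>2$ is the explicit integer (5.3). For all $n$ and all rational $m>m_{\rm inv}$, the space $\mathbf C(m,n)$ is birational to the moduli space of $n$ unordered points.*

For $n=8,23,41$ this gives $m_{\rm inv}=\frac{27}{10},\frac{156}{29},\frac{450}{59}$. In the exceptional cases the quotients become empty strictly inside the movable cone.

### 1.3. Ingredients in the proofs

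As in [GS] and [AFS], we use Kempf's theorem to test schemes with a positive-dimensional stabilizer. The stabilizers behind the walls of [GS] have bounded weights. Ours have weights as large as a multiple of $n$, and a combinatorial lemma lets us prescribe their state polytopes.

For the upper bound we must control the weights of torus-fixed complexes. We decompose such a complex by repeatedly moving the stability condition until it becomes strictly semistable. This idea comes from Bousseau's scattering diagram [B] and the attractor flow trees of [BDLP]. We add an estimate for the torus weights along the flow.

Theorem 1.4 builds on the Kronecker fibration of [H2, CHW].

### 1.4. Related work

The models $X_m$ are studied in [ABCH, LZ], and variation of GIT is due to [DH, T]. Before [GS], Durgin [D] treated $n=6$ for large $m$. Theorem 1.2 uses the irreducibility of graded Hilbert schemes [E, MS].

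## 2. Background

All implied constants are absolute. Let $T\subset G$ be the diagonal torus and let $Q=\{v\in\mathbb Z^3:\sum v_i=0\}$ be the root lattice. We use the Euclidean norm on weights for which $x,y,z$ have length one. We write $\lambda=(a,b,c)$ for the one-parameter subgroup with these weights on $x,y,z$.

### 2.1. Hilbert schemes of points

The Picard group of $\mathbb P^{2[n]}$ has basis $H,\Delta/2$, and the canonical class is $-3H$. For $t\in\mathbb Z$, the fiber of $D_t$ at $Z$ is $\det H^0(\mathcal O_Z(t))$; see [ABCH]. For $t\geq0$, the divisor $D_t$ has no base points on the open set where $H^1(\mathcal I_Z(t))=0$. This set therefore embeds as an open subset of $X_m$ for every $m>t$.

At a monomial scheme, a box with arm $a$ and leg $l$ contributes the tangent weights $(a+1)t_1-lt_2$ and $-at_1+(l+1)t_2$. Here $t_1,t_2$ are the tangent weights of $\mathbb P^2$ at the supporting point.

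### 2.2. Geometric invariant theory

Let $\mu_m(E,\lambda)$ be minus the weight of $\lambda$ on the fiber of $D_m$ at $\lim_{t\to0}\lambda(t)E$. The point $E$ is *$m$-semistable* if $\mu_m(E,\lambda)\le0$ for all $\lambda$. At a $T$-fixed point, let $u(E)$ and $w(E)$ be the weights on the fibers of $H$ and $-\Delta/2$. This agrees with Section 1.1, and
$$\mu_m(E,\lambda)=-\langle m\,u(E)+w(E),\lambda\rangle.$$

We use two standard facts.

* A point fixed by $\lambda$ is semistable if and only if it is semistable for the centralizer of $\lambda$. This follows from Kempf's theorem [K, Theorem 3.4 and Corollary 3.5].
* A cycle in $\mathrm{Sym}^n\mathbb P^2$ is unstable if and only if a point carries more than $n/3$ of it, or a line carries more than $2n/3$ of it [Mu, Proposition 7.27].

### 2.3. Bridgeland stability

We use the tilted hearts $\mathrm{Coh}^\beta(\mathbb P^2)$ and the slopes $\nu_{\alpha,\beta}=(\mathrm{ch}_2^\beta-\frac{\alpha^2}2\mathrm{ch}_0)/\mathrm{ch}_1^\beta$. Put
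$$\xi=m+\tfrac32,\qquad\rho^2=\xi^2-2n.$$
If $D_m$ is in the interior of the movable cone and not on a Bridgeland wall, then $X_m$ is smooth and projective. It is the fine moduli space of $\nu_{\rho,-\xi}$-stable objects of class $(1,0,-n)$, and it agrees with $\mathbb P^{2[n]}$ outside codimension two [LZ]. These objects have $\nu_{\rho,-\xi}=0$ and $\mathrm{ch}_1^{-\xi}=\xi$.

The number $m_{\rm eff}$ is the slope of a stable bundle $V$ with $\chi(V\otimes\mathcal I_Z)=0$ [H2]. Riemann–Roch and Bogomolov's inequality therefore give $\rho\ge\frac12$.

If $k\in\mathbb Z$ and $\alpha^2+(\beta-k)^2<1$, semistable objects are, up to shift, the complexes
$$A_{-1}\otimes\mathcal O(k-1)\to A_0\otimes\mathcal O(k)\to A_1\otimes\mathcal O(k+1)\tag{2.1}$$
that are semistable as quiver representations [ABCH, Proposition 7.5].

Semistable objects with $\nu_{\alpha,\beta}=0$ remain semistable, with the same Jordan–Hölder filtrations, along the semicircle with top point $(\alpha,\beta)$. This semicircle meets one of the regions above. Hence a $T$-fixed stable object admits a $T$-linearization. Moreover, an equivariant semistable object has an equivariant Jordan–Hölder filtration, by Borel's fixed point theorem applied to quiver Grassmannians.

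## 3. General stability results

### 3.1. Walls and fixed points

Suppose that $m$ is not a Bridgeland wall. Let $\Lambda$ be the finite set of primitive one-parameter subgroups of $T$ that are orthogonal to a root, or to a non-zero tangent weight at a $T$-fixed point of $X_m$.

**Lemma 3.1.** *The number $m$ is a wall if and only if some $m$-semistable point of $X_m$ is fixed by a one-parameter subgroup $\lambda$ that has non-zero weight on the fiber of $H$. One may take $\lambda\in\Lambda$.*

*Proof.* For $m'\ne m$ nearby, $\lambda$ or $\lambda^{-1}$ destabilizes such a point. So $m$ is a wall.

Conversely, the rays through $\Lambda$ refine the fan of every normalized $T$-orbit closure. Indeed, a subgroup that fixes a one-dimensional orbit pointwise is orthogonal to a non-zero tangent weight at a fixed point in its closure. Hence $E$ is $m'$-semistable exactly when $\mu_{m'}(gE,\lambda)\le0$ for all $g\in G$ and $\lambda\in\Lambda$.

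Only finitely many affine functions of $m'$ occur here. If $m$ is a wall, one of them must be non-constant and vanish at $m$, for some $m$-semistable $E$. Then $\lim\lambda(t)gE$ is $m$-semistable and is the required point. ∎

### 3.2. Proof of Theorem 1.1

We postpone the proofs of the next two statements to Section 6. Write $X=x/z$ and $Y=y/z$.

**Proposition 3.2.** *Suppose that $m$ is not a Bridgeland wall, and let $E\in X_m$ be $T$-fixed. The tangent weights at $E$ have norm $O(\xi)$, and $|u(E)|=O(\xi^3)$. If $\xi\ge2\sqrt n$, then $|u(E)|=O(n)$.*

**Lemma 3.3.** *There is an absolute constant $0<\delta\le10^{-4}$ with the following property. Suppose given integers $h,N,n_1,n_2,n_3$ and $w\in Q$ with*
$$\sqrt n\le h\le\delta n,\quad1\le N\le2h,\quad\textstyle\sum n_i=n,\quad|n_i-\frac n3|\le\delta n,\quad|w|\le\delta nh.$$
*Then there are monomial schemes $Z_0,Z_1$ with diagrams of sizes $n_i$ and all boxes of degree less than $100h$, such that $w(Z_0)=w$ and $Z_1$ arises from $Z_0$ by replacing a box $XY^p$ with $Y^{p+N+1}$.*

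*Proof of Theorem 1.1(1).* First suppose that $m$ is not a Bridgeland wall. Take a point and $\lambda\in\Lambda$ as in Lemma 3.1, and let $E$ be a $T$-fixed point in its $T$-orbit closure. Then
$$m=-\frac{\langle w(E),\lambda\rangle}{\langle u(E),\lambda\rangle}$$
is a quotient of two integers. Proposition 3.2 gives $|\lambda|=O(\xi)$. The denominator is thus $O(\xi^4)=O(n^2)$ for $m<2\sqrt n$, and $O(mn)$ otherwise.

For $m>n-1$ the point $E$ is a monomial scheme. Then $|\lambda|=O(n)$ and $|w(E)|=O(n^2)$. The numerator is $O(n^3)$, so the denominator is $O(n^3/m)$. The bound $m=O(n^2)$ follows from Theorem 1.3, which is proved independently in Section 4.

On a Bridgeland wall we have $m\le n-1$. A proper Jordan–Hölder factor of class $(r,d,\mathrm{ch}_2)$ satisfies
$$0<d+\xi r<\xi,\qquad\mathrm{ch}_2+\xi d+rn=0.$$
In particular $d\ne0$. Bogomolov's inequality gives $|r|\le\xi/\rho$. So the denominator of $m$ divides $2d=O(\xi^2/\rho)$, which is within the stated bounds. ∎

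*Proof of Theorem 1.1(2).* Let $q$ be the denominator of $m$, and put $h=\lfloor\delta\min\{m,n\}\rfloor$. Take $C\ge2/\delta$ and then $c$ sufficiently small. The hypothesis forces $n$ to be large, so $h\ge\sqrt n$.

Choose an integer $A\equiv-n\pmod3$ with $3q/h\le A<3q/h+3$. Choose a positive integer $N\equiv1\pmod3$ with $|N-3q/A|\le3$, and put $B=3q-NA$. Then $N\le2h$, $|B|\le3A$ and $B\equiv n\pmod3$. Define
$$u=\tfrac13(A,B-A,-B),\qquad\lambda=(2N+1,\,1-N,\,-N-2).$$
The numbers $n_i=n/3+u_i$ are integers, and $\langle u,\lambda\rangle=NA+B=3q$.

Let $e$ and $e'$ be the exponent vectors of $Y^{N+1}/X$ and $Y$. They form a basis of $Q$, with $\langle e,\lambda\rangle=0$ and $\langle e',\lambda\rangle=3$. Hence $-mu=-mq\,e'+\tau e$ for some $\tau\in\mathbb Q$. As $mq$ is an integer, the vector $w=-mq\,e'+\lfloor\tau\rfloor e$ lies in $Q$, and
$$-mu\in[w,w+e].\tag{3.1}$$

Both $|w|$ and $m|u|$ are $O(mq/h+m)$. By hypothesis $mq\le cn\min\{m,n\}^2$ and $m\le cn^2$. So $(mq/h+m)/(nh)$ tends to zero uniformly as $c\to0$. Since $h\leq m$, Lemma 3.3 applies.

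Let $J$ be the monomial ideal at $(0:0:1)$ whose diagram is the intersection of those of $Z_0$ and $Z_1$. Both $XY^p$ and $Y^{p+N+1}$ are minimal generators of $J$. Define $Z$ at this point by
$$(X,Y)J+(\text{the other minimal generators of }J)+(XY^p-Y^{p+N+1}),$$
and let $Z$ agree with $Z_0$ elsewhere. Then $Z$ has length $n$ and is fixed by $\lambda$. Its $T$-orbit closure is a curve joining $Z_0$ to $Z_1$.

Every scheme on this curve lies in the union of three fat points of multiplicity $100h$ at the coordinate points. This union imposes independent conditions in degree $200h<m$. By Section 2.1, the curve lies in $X_{m'}$ for all $m'$ near $m$, with the same weights as on the Hilbert scheme.

By (3.1), $Z$ is $m$-semistable for $T$. The centralizer of $\lambda$ is $T$, so $Z$ is $m$-semistable for $G$. Since $\langle u,\lambda\rangle\ne0$, it is unstable at all nearby $m'\ne m$. ∎

*Proof of Theorem 1.1(3).* A unit interval contains $O(D^2)$ rational numbers of denominator at most $D$. By (1), the number of walls is
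$$O\Big(n\cdot n^4+\sum_{j\ge n}(n^3/j)^2\Big)=O(n^5).$$

For the lower bound, apply (2) to all $m\in[n,2n]$ with denominator $4\le q\le cn^2/2$. Their number has order $n^5$. We check that the quotient changes at each of them.

Here $0<A<q$, so $\langle mu,(2,-1,-1)\rangle=mA$ is not an integer. Thus $-mu$ is an interior point of the segment (3.1). By Luna's criterion [L2], the orbit $GZ$ is closed in the semistable locus. The stabilizer of $Z$ permutes the coordinate points, so its identity component is the image of $\lambda$.

Let $\mathcal N^+$ and $\mathcal N^-$ be the positive and negative weight parts of the normal space to the orbit. By Luna's slice theorem [L1] and the local description of wall-crossing [DH, T], the fibers of $\mathbf C(m\pm\varepsilon,n)\to\mathbf C(m,n)$ over $[Z]$ are finite quotients of the weighted projective spaces $\mathbb P(\mathcal N^+)$ and $\mathbb P(\mathcal N^-)$.

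The two tangent weights of $\lambda$ at $(0:1:0)$ have opposite signs. So each box there contributes one positive and one negative tangent weight. This gives $\dim\mathcal N^\pm\ge n_2-3$, and both fibers have positive dimension. ∎

## 4. The ample cone in detail

In this section $m>n-1$. Put $\lambda_0=(2,-1,-1)$, $o=(1:0:0)$ and $L=\{x=0\}$.

A $\lambda_0$-fixed scheme $Z$ has two parts. The part at $o$ is given by a homogeneous ideal $J\subset\mathbb C[y,z]$, with Hilbert function $(h_j)$ and colength $k$. The part along $L$ has length $l=n-k$ and structure sheaf $\bigoplus_jx^j\mathcal O_{B_j}(-j)$. Here $B_0\ge B_1\ge\cdots$ are effective divisors on $L$, of degrees $d_j$. All such data occur. Adding weights gives
$$-\mu_m(Z,\lambda_0)=m(2k-l)-3\sum_jj(h_j-d_j).\tag{4.1}$$

*Proof of Theorem 1.2.* We apply Lemma 3.1.

Suppose first that $\lambda$ has distinct weights, so that its centralizer is $T$. The $T$-orbit closure of a $\lambda$-fixed scheme is a point or a curve. Its ends $Z,Z'$ have the same $\lambda$-graded Hilbert functions. The scheme is semistable exactly when $-m\,u(Z)\in[w(Z),w(Z')]$. This gives (1).

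Conversely, take $Z,Z'$ as in (1). Ideals in two variables with a given graded Hilbert function form an irreducible variety, for any grading [E, MS]. Let $Z''$ be a general scheme with the same three graded Hilbert functions as $Z$. By semicontinuity, for every $\eta$ in $T$,
$$\mu_m(Z'',\eta)\le\min\{\mu_m(Z,\eta),\mu_m(Z',\eta)\}\le0.$$
So $Z''$ is semistable and $m$ is a wall.

If two weights of $\lambda$ coincide, we may assume $\lambda=\lambda_0$. Its centralizer is generated by $\lambda_0$ and $\mathrm{SL}_2$. By (4.1), the conditions on $\lambda_0$ in Lemma 3.1 amount to $l\ne2k$ and the formula for $m$ in (2). Assume them. It remains to show that an $\mathrm{SL}_2$-semistable scheme with data $(h,d)$ exists exactly when the inequality in (2) holds.

Let $\eta$ be conjugate in $\mathrm{SL}_2$ to $(0,1,-1)$, and let $P\in L$ be the zero of its coordinate of weight $1$. On $\mathrm{Sym}^dL=\mathbb P^d$, the line bundle with fibers $\det H^0(\mathcal O_B(t))$ is $\mathcal O(t-d+1)$. Hence
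$$\mu_m(Z,\eta)=\sum_{d_j>0}(m-j-d_j+1)(2\,\mathrm{mult}_PB_j-d_j)+\mu(J,P),\tag{4.2}$$
where $\mu(J,P)$ is the sum of the Plücker indices of the subspaces $J_j$.

Put $\Gamma=\sum h_j(j+1-h_j)$. Then $|\mu(J,P)|\le\Gamma$. Moreover, $\mu(J,P)=-\Gamma$ away from the finitely many zeros of the Wronskians of the $J_j$. The coefficients $m-j-d_j+1$ in (4.2) exceed $k$, since $j+d_j\le l$.

Choosing $P$ in the last non-zero $B_j$ shows that the inequality in (2) is necessary. Conversely, assume it, and choose $B_0$ reduced and disjoint from the zeros of the Wronskians. Then (4.2) is non-positive for $P\in B_0$. For $P\notin B_0$ it is at most $\Gamma-kl$. We have
$$\Gamma\le\sum jh_j\le\tbinom k2,$$
so it suffices to show that $l\ge(k-1)/2$. Otherwise $2k-l>3k/2$, and the formula for $m$ gives $m<k-1$, a contradiction. ∎

*Proof of Theorem 1.3.* Write $n=3s+r$ with $r\in\{0,1,2\}$. The stated values exceed $n-1$. They are walls by Theorem 1.2(2), with the following data.

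* For $r=2$, take $h=(1,\dots,1)$ of length $s+1$, and $d=(2s+1)$.
* For $r\le1$, take $d=(3,2,\dots,2)$ with sum $2s+1$, and $h$ of length $s+r-1$ with $\sum jh_j=W(s+r-1)$.

In both cases the left side of the required inequality is negative. The second case with $n=10$ is the example in the introduction.

Now let $m>n-1$ be any wall, and let $Z$ be given by Lemma 3.1. It is $m$-semistable, and its cycle is unstable.

Suppose that $Z$ has length $k>n/3$ at a point, which we move to $o$. Applying (4.1) to the limit of $Z$ under $\lambda_0^{-1}$ gives
$$m\le p(k):=\frac{3\binom k2}{3k-n}.$$
The function $p$ is convex for $k>n/3$, and $p(n)<n-1$. Thus
$$m\le p(s+1)=\frac{3s(s+1)}{6-2r}.$$
Using $W(k)\le\binom k2$, with strict inequality for $k\ge3$, we see that this is at most the stated value.

Otherwise all local lengths are at most $s$, and we may assume that $L$ supports a part of length $l=2s+i>2n/3$. Let $\kappa_P$ be the length of $Z$ at $P\in L$. These lengths are unchanged in the limit under $\lambda_0$. So (4.1) gives
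$$m(3i-2r)\le3\sum_P\tbinom{\kappa_P}2-3W(n-l)\le3\Big(s(s-1)+\tbinom i2-W(n-l)\Big).$$
If $i=1$, then $r\le1$ and this is the stated bound. If $2\le i\le s+r$, then $m\le b(i)$, where
$$b(i)=\frac{3\big(s(s-1)+\binom i2\big)}{3i-2r}.$$
This function is convex, $b(2)\le p(s+1)$, and $b(s+r)<n-1$. The result follows. ∎

## 5. The final model

The space $\mathbf C(m,n)$ is non-empty exactly when a multiple of $D_m$ has a non-zero invariant section. General configurations are stable for $m'\gg0$. For $m>m_{\rm inv}$, write $D_m$ as a positive combination of $D_{m_{\rm inv}}$ and $D_{m'}$. Products of invariant sections then separate general orbits. This proves the last assertion of Theorem 1.4, and it remains to compute $m_{\rm inv}$.

### 5.1. Reduction to the Fibonacci cases

Put $V=H^0(\mathcal O(1))$. By [H2] and [CHW, Sections 5–7], one of the following holds.

**(a)** The ray of $D_{m_{\rm eff}}$ is spanned by the Brill–Noether divisor of an exceptional bundle.

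**(b)** There is a dominant equivariant rational map from $\mathbb P^{2[n]}$ to a positive-dimensional Kronecker moduli space
$$\mathbb P(V'\otimes\mathbb C^a\otimes\mathbb C^b)/\!\!/(\mathrm{SL}_a\times\mathrm{SL}_b),$$
and the ample generator pulls back to that ray. The dimension $N$ of the $G$-module $V'$ is three times the rank of an exceptional bundle, so $N=3$, $N=6$ or $N\ge15$. If $N=6$, then $V'=\mathrm{Sym}^2V$. If $N=3$, then $V'=V$, and the map takes a general $Z$ to the linear part of its resolution. This resolution has one of the two forms
$$\begin{aligned}(+)\quad&0\to\mathcal O(-f-2)^a\to\mathcal O(-f-1)^b\oplus\mathcal O(-f)^e\to\mathcal I_Z\to0,\\(-)\quad&0\to\mathcal O(1-f)^b\oplus\mathcal O(-f)^e\to\mathcal O(2-f)^a\to\mathcal I_Z\to0,\end{aligned}\tag{5.1}$$
with $e>0$. Comparing ranks and first Chern classes gives $e=a-b\pm1$ and $f=2a-b$.

In case (a) the divisor is invariant, so $m_{\rm inv}=m_{\rm eff}$. In case (b) the same holds if $G\times\mathrm{SL}_a\times\mathrm{SL}_b$ has a non-constant invariant on the tensor space.

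Suppose it has none. Since the group has no characters, it then has a dense orbit. Counting dimensions gives
$$0<Nab-a^2-b^2\le6,$$
where the first inequality holds because the moduli space has positive dimension.

Castling replaces $b$ by $Na-b$ and $V'$ by its dual. It preserves this quantity and the ring of invariants [SK]. So we may reduce to $a\le b\le Na/2$, where the quantity is at least $(N-2)a^2$. This leaves
$$(N;a,b)=(3;1,1),\quad(3;2,2),\quad(3;2,3),\quad(6;1,1).$$
The last three have invariants: the discriminants of a determinantal conic, of a determinantal binary cubic, and of a conic.

Hence $N=3$ and the original pair is castling equivalent to $(1,1)$. This means $(a,b)=(F_{2j-1},F_{2j-3})$ for some $j$. Then (5.1) gives
$$f=F_{2j},\qquad e=F_{2j-2}\pm1,\qquad n=\tfrac12(F_{2j}^2\pm L_{2j}).$$
Since $n\geq5$, we have $j\ge2$. From now on $a,b,e,f,n$ have these values.

### 5.2. A Grassmann bundle

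Let $U_i=V$ for $i\equiv j\pmod2$, and $U_i=V^*$ otherwise. Fix a one-dimensional quotient $U_0\to R_1$, with stabilizer $P\subset G$. Put $R_0=\mathbb C$ and
$$R_{i+1}=\operatorname{coker}(R_{i-1}\to R_i\otimes U_i),$$
where each map is adjoint to the preceding quotient map. These are the reflection functors of the Kronecker quiver. They identify the plane $G/P$ with the moduli space of stable modules of dimension $(b,a)$. Thus a general such module is a $G$-translate of $R_{j-1}\to R_j\otimes V$.

The map $R_{j-1}\otimes\mathcal O(-1)\to R_j\otimes\mathcal O$ is therefore injective. Its cokernel $\mathcal C$ is locally free outside a finite set. This set is $P$-invariant, so it has at most one point. Put
$$K=H^0(\mathcal C(2)),\qquad\mathcal Y=G\times_P\mathrm{Gr}(e,K).$$
Then $\dim K=6a-3b=3f$ and $\dim\mathcal Y=2+e(3f-e)=2n$. Let $\theta$ be the pullback of $\mathcal O(1)$ from $G/P$.

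**Lemma 5.1.** *The varieties $\mathcal Y$ and $\mathbb P^{2[n]}$ are equivariantly isomorphic outside codimension two. We have $m_{\rm eff}=n/f+(f-3)/2$ and $\theta=fD_{m_{\rm eff}}$.*

*Proof.* A point of $\mathcal Y$ gives a matrix $\mathcal O(-1)^b\oplus\mathcal O(-2)^e\to\mathcal O^a$, with $b+e=a\pm1$. Let $\mathcal Y^\circ$ be the non-empty open set on which the degeneracy locus of this matrix is finite. By Hilbert–Burch, the matrix or its transpose then gives a resolution (5.1). Minimal resolutions are unique, so $\mathcal Y^\circ\to\mathbb P^{2[n]}$ is injective. It is thus an open embedding.

Let $\ell$ be a line along which $\mathcal C$ is locally free. Let $B_\ell\subset\mathrm{Gr}(e,K)$ be the locus of matrices that degenerate somewhere on $\ell$. Since $\mathcal C(2)$ is globally generated, degeneracy at a given point of $\ell$ is an irreducible condition of codimension two. So $B_\ell$ is an irreducible proper closed subset.

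It contains every matrix of this fiber outside $\mathcal Y^\circ$, because any curve meets $\ell$. For suitable $\ell$ it also meets $\mathcal Y^\circ$. Therefore $\mathcal Y\setminus\mathcal Y^\circ$ has codimension at least two. The surjection $\mathrm{Pic}\,\mathbb P^{2[n]}\to\mathrm{Pic}\,\mathcal Y^\circ=\mathbb Z^2$ must be injective, so the complement in $\mathbb P^{2[n]}$ contains no divisor either.

The class $\theta$ is movable and not big, so it spans the ray of $D_{m_{\rm eff}}$. The value of $m_{\rm eff}$ is given by the theorem on Steiner bundles in [H1]. That theorem applies because $F_{2j-1}/F_{2j}$ exceeds the inverse of the golden ratio. Finally, $fm_{\rm eff}$ is an integer congruent to $\mp F_{2j-2}$ modulo $f$. Thus $fD_{m_{\rm eff}}$ is primitive, as is $\theta$. ∎

### 5.3. The extremal invariant divisor

Let $\lambda$ act on $U_0$ with weights $(1,1,-2)$, with weight $-2$ on $R_1$. Then $P$ is the parabolic subgroup defined by $\lambda$. Its Levi factor is generated by $\lambda$ and $\mathrm{SL}_2$.

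We record a weight $-3i$ as $t^i$, and ignore overall shifts. With $s_i=t^{(-1)^i}$, the characters are $R_0=1$, $R_1=t$, and
$$R_{i+1}=(2+s_i)R_i-R_{i-1},\qquad K=(3+2s_j+s_j^2)R_j-(2+s_j)R_{j-1}.\tag{5.2}$$
Write $K=t^{k_1}+\dots+t^{k_{3f}}$ with $k_1\ge k_2\ge\cdots$, and define
$$S=\sum_{i\le e<i'}(k_i-k_{i'}).\tag{5.3}$$
For $j=2$ we get $K=2t^3+3t^2+4t$. For $j=3$ we get $K=6t^2+9t+6+3t^{-1}$. So $S=22,60,120$ for $n=8,23,41$.

*End of the proof of Theorem 1.4.* Under $\lambda$, a general point of the fiber $\mathrm{Gr}(e,K)$ tends to a subspace with character $t^{k_1}+\dots+t^{k_e}$. These limits fill a Grassmannian $\mathcal F=\mathrm{Gr}(e',K_0)$, where $K_0$ is the weight space of $t^{k_e}$.

At a point of $\mathcal F$, the tangent weights along the fiber add up to $3S$. Those along the base are $-3,-3$. Since $-K_{\mathcal Y}=3H$, the weight on $H$ is $S-2$. The weight on $\theta$ is $-2$. By Lemma 5.1, the weight on $D_m$ is
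$$-\frac2f+(m-m_{\rm eff})(S-2).\tag{5.4}$$
A non-zero invariant section does not vanish at a general point of the fiber. So (5.4) is non-negative whenever $\mathbf C(m,n)\ne\emptyset$. Taking $m\gg0$ gives $S>2$, and we obtain the claimed lower bound for $m_{\rm inv}$.

For equality, we first show that the cone over $\mathcal F$ has a non-constant $\mathrm{SL}_2$-invariant. This is clear if $\mathcal F$ is a point, as it is for $j=2$.

For $j\ge3$, all non-zero coefficients of $K$ are at least $3$. We have seen this for $j=3$. For $i\ge2$, induction gives $R_i\ge R_{i-1}$ coefficientwise. Therefore
$$R_{i+1}\ge(1+s_i)R_i,\qquad K\ge(1+s_j+s_j^2)R_j,$$
and in each inequality both sides have the same support. Since $R_4=4t^2+6t+3$, the claim follows for $j\geq4$. Thus $\dim K_0\ge3$.

The cone over $\mathcal F$ is factorial. If it had no invariant, $\mathrm{SL}_2$ would have a dense orbit on it. Then $\dim\mathcal F\le2$, and so $\dim K_0=3$. The element $-1\in\mathrm{SL}_2$ equals $\lambda(-1)$ and acts on $K_0$ as a scalar. So $K_0$ is trivial or is the space of binary quadrics. Both have invariants, a contradiction.

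The projection of $\bigwedge^eK$ onto its lowest $\lambda$-weight space is $P$-equivariant, and the unipotent radical acts trivially on the target. Pulling back a homogeneous invariant gives a $P$-invariant divisor in $\mathrm{Gr}(e,K)$ that does not contain $\mathcal F$. It sweeps out a $G$-invariant divisor in $\mathcal Y$ that does not contain $\mathcal F$. The class of this divisor has $\lambda$-weight zero along $\mathcal F$. Its slope is therefore the zero of (5.4). ∎

## 6. Remaining calculations

### 6.1. Weights of Bridgeland-stable objects

A *presentation* of a $T$-equivariant object is an expression of it as an iterated extension of shifts of equivariant line bundles $\mathcal O(k_i)\otimes\chi_i$. To a presentation we attach a union of closed balls in the weight plane,
$$\Sigma_\beta=\bigcup_i\overline B(\chi_i,|k_i-\beta|).$$

The weights of $H^*(\mathcal O(k))$ have norm at most $|k|$. So two line bundles whose balls are disjoint have no equivariant Ext groups in either direction. The object therefore splits according to the connected components of $\Sigma_\beta$. If it is indecomposable, we may discard factors and assume that $\Sigma_\beta$ is connected.

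**Lemma 6.1.** *There is an absolute constant $C_0$ with the following property. Let $E\in\mathrm{Coh}^\beta(\mathbb P^2)$ be equivariant and $\nu_{\alpha,\beta}$-stable, with $\nu_{\alpha,\beta}(E)=0$ and $\alpha\ge\frac12$. Put $M=\mathrm{ch}_1^\beta(E)$. Then $E$ has a presentation with at most $C_0M$ factors and $\operatorname{diam}\Sigma_\beta\le C_0M$.*

*Proof.* Let $r$ be the rank of $E$. The condition $\nu_{\alpha,\beta}(E)=0$ gives
$$M^2=(\mathrm{ch}_1^2-2r\,\mathrm{ch}_2)+\alpha^2r^2.$$
By Bogomolov's inequality $M\ge\alpha|r|$. If $r=0$, then $M$ is a positive integer. Thus $M\ge\frac12$ in all cases, and we argue by induction on $\lfloor2M\rfloor$.

Decrease $\alpha$ along the curve $\nu(E)=0$ until either $\alpha=\frac12$ or $E$ becomes strictly semistable. Call the new values $\alpha',\beta',M'$. We have $M-M'=|r|\,|\beta-\beta'|$, and $\beta=\beta'$ if $r=0$. Hence every presentation satisfies
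$$\operatorname{diam}\Sigma_\beta\le\operatorname{diam}\Sigma_{\beta'}+2(M-M').$$
Taking $C_0\ge2$, it suffices to prove the bounds at $(\alpha',\beta')$ with $M'$ in place of $M$.

Suppose $\alpha'=\frac12$, and choose $k\in\mathbb Z$ with $|k-\beta'|\le\frac12$. Up to shift, $E$ is an equivariant complex (2.1). Its dimensions are fixed linear combinations of the entries of $\mathrm{ch}^k(E)$. They are $O(M')$, since $|r|\le2M'$ and $\mathrm{ch}^{\beta'}(E)=(r,M',r/8)$. So we may take $\Sigma_{\beta'}$ to be a connected union of $O(M')$ balls of radius at most $\frac32$. This determines $C_0$.

Otherwise, let $E_i$ be the equivariant Jordan–Hölder factors of $E$. Their values $M_i$ add up to $M'$, and each is at most $M'-\frac12$. By induction, they have presentations whose sets $\Sigma_{\beta'}$ are connected and of diameter at most $C_0M_i$. Combine these into a presentation of $E$, and keep one connected component. Its diameter and its number of factors are at most $\sum C_0M_i=C_0M'$. ∎

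*Proof of Proposition 3.2.* Apply Lemma 6.1 with $M=\xi$ and $\beta=-\xi$. We get $O(\xi)$ factors, with $|k_i|=O(\xi)$ and $|\chi_i-\chi_{i'}|=O(\xi)$. So the weights of $\mathrm{Ext}^1(E,E)$ have norm $O(\xi)$.

The fiber of $H$ at $E$ is
$$\det R\Gamma(E(-2))\otimes\det R\Gamma(E(-1))^{-1}.\tag{6.1}$$
Indeed, both complexes have Euler characteristic $-n$. So (6.1) defines a linearized line bundle on $X_m$, and it agrees with $H=D_{-1}-D_{-2}$ outside codimension two.

It follows that $u(E)=-\sum\epsilon_ik_i\chi_i$, where $\epsilon_i=\pm1$ records the shift. Since $\sum\epsilon_ik_i=c_1(E)=0$, we may replace each $\chi_i$ by $\chi_i-\chi_1$. This gives $|u(E)|=O(\xi^3)$.

Now suppose $\xi\ge2\sqrt n$, so that $3\rho>\xi$. The object $E$ lies in $\mathrm{Coh}^\beta(\mathbb P^2)$ whenever $|\beta+\xi|<\rho$. If $\mathcal H^{-1}(E)$ has rank $r$, this gives
$$0=c_1(E)\ge(r+1)(\rho-\xi)+r(\rho+\xi)=(2r+1)\rho-\xi.$$
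Thus $r=0$, and $E$ is a sheaf. Its torsion-free quotient has slope $-d$, where $0\le d\le\xi-\rho\le2n/\xi$.

By stability $H^0(E(-2))=0$. Also $h^2(E(-2))=h^2(\mathcal O(-d-2))=O(n)$. As $\chi(E(-2))=-n$, the total cohomology of $E(-2)$ has dimension $O(n)$.

On a general line $\ell$, the restriction of $E$ is the sum of $\mathcal O_\ell(-d)$ and a torsion sheaf of length $d$. So the maps $H^i(E(-2))\to H^i(E(-1))$ given by the equation of $\ell$ have kernels and cokernels of total dimension $2d$.

Choose bases of weight vectors, and choose a non-zero term in a largest non-zero minor of each map. This matches all but $2d$ basis vectors in pairs whose weights differ by the weight of $x$, $y$ or $z$. The matched vectors contribute $O(n)$ to the weight of (6.1). The unmatched ones occur with signs that sum to zero, and by the presentation their weights lie in a set of diameter $O(\xi)$. They contribute $O(d\xi)=O(n)$. ∎

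### 6.2. Monomial schemes with prescribed weight

*Proof of Lemma 3.3.* Choose an odd integer $k$ with $n/(2000h)\le k\le n/(1000h)$. Then $2k+3\le h$. Put
$$\ell_0=80h+1,\quad\ell_1=50h,\quad\ell_2=20h,\quad\ell_j=\begin{cases}8h-j&3\le j\le k+2,\\5h-j&k+3\le j\le2k+2.\end{cases}$$

*Step 1: an approximate solution.* At each coordinate point, take the symmetric diagram formed by rows and columns of lengths $\ell_0,\dots,\ell_{2k+2}$. It has fewer than $n/10$ boxes.

At $(0:0:1)$, change the row $\{Y^i\}$ to length $\ell_1+N+1$ and the row $\{XY^i\}$ to length $\ell_1+1$. The box $XY^{\ell_1}$ can now be replaced by $Y^{\ell_1+N+1}$, as the lemma requires.

Next, add boxes in the square $[2k+3,2k+3+h)^2$ until the diagrams have sizes $n_1,n_2,n_3$. There is room because $h^2\ge n$. Add them in the same order at the three points, identifying the charts by cyclic permutation of $x,y,z$.

A cyclically symmetric triple of diagrams has weight zero. Ours differs from such a triple by $O(\delta n+h)=O(\delta n)$ boxes, each of norm $O(h)$. So its weight differs from $w$ by $O(\delta nh)$. Since $kh^2\ge nh/2000$, for small $\delta$ the difference is
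$$A_1(-1,1,0)+A_2(-1,0,1),\qquad A_i\in\mathbb Z,\quad|A_i|\le kh^2.$$

*Step 2: exact correction.* Consider the rows $\{(y/x)^i(z/x)^j\}_i$ at $(1:0:0)$ and $\{(x/y)^i(z/y)^j\}_i$ at $(0:1:0)$. Change their lengths to $\ell_j+t_j$ and $\ell_j-t_j$, respectively, where $\sum t_j=0$. The sizes of the diagrams do not change. Since $\binom{\ell+t}2-\binom{\ell-t}2=t(2\ell-1)$, the weight changes by
$$\sum_jt_j(2\ell_j+j)\cdot(-1,1,0).$$

As $6h+k$ is odd, we can write $A_1=(6h+k)t+2v$ with integers $|t|\le kh$ and $|v|\le4h$. Take $(t_0,t_1,t_2)=(v,-2v,v)$. Distribute $t$ as evenly as possible among $t_3,\dots,t_{k+2}$, and put $t_{j+k}=-t_j$ for these indices. Then $\sum t_j(2\ell_j+j)=A_1$.

Within each block of $k$ rows, the $t_j$ have absolute value at most $h$ and differ by at most one. It follows that the new row lengths are weakly decreasing and lie between $3h$ and $85h$. So we still have Young diagrams, and neither the first $2k+3$ columns nor the added boxes are affected.

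The same operation along the line $y=0$ corrects $A_2$. It does not affect the rows $\{Y^i\}$ and $\{XY^i\}$, which run along $x=0$. This produces $Z_0$, and the box exchange of Step 1 produces $Z_1$. ∎
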